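\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\im}{im}
\newcommand{\D}{\mathrm D}
\newcommand{\IC}{\mathbb C}
\newcommand{\IS}{\mathbb S}
\newcommand{\sym}{\mathfrak S}
\newcommand{\hyp}{\mathfrak B}
\newcommand{\alt}{\mathfrak a}
\newcommand{\blt}{\mathfrak b}
\newcommand{\reg}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\CC}{\mathsf C}
\newcommand{\JJ}{\mathsf J}
\newcommand{\LL}{\mathsf L}
\newcommand{\MM}{\mathsf M}
\newcommand{\NN}{\mathsf N}
\newcommand{\TT}{\mathsf T}
\newcommand{\UU}{\mathsf U}
\newcommand{\WW}{\mathsf W}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
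\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Tensor products under the McKay correspondence]{The tensor product under the derived McKay correspondence for Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krug determined the objects which correspond, under the derived McKay equivalence for Hilbert schemes of points on a surface, to tautological sheaves and to wedge powers of tautological bundles of line bundles. We extend this to the whole derived category. We give closed formulae for the tensor product of two arbitrary objects, and for the dual and all Schur functors of an arbitrary object. They involve only unions of partial diagonals in powers of the surface. The proof shows that every object on the Hilbert scheme of $n$ points is an explicit integral transform along $2n$ copies of the universal ideal sheaf.
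\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective complex surface. The Hilbert scheme $X^{[n]}$ and the stack $[X^n/\sym_n]$ are both crepant resolutions of the symmetric power $X^{(n)}$, and their derived categories are equivalent by \cite{BKR,Hai01}. If $X^{[n]}\xleftarrow q\cZ\xrightarrow p X^n$ is the isospectral Hilbert scheme, there are two natural equivalences
\[
\Phi=p_*q^*\colon \D(X^{[n]})\to\D_{\sym_n}(X^n)\quad,\quad \Psi=q_*^{\sym_n}p^*\colon\D_{\sym_n}(X^n)\to\D(X^{[n]})\,.
\]
Neither of them respects tensor products. This is the main difficulty in using them, since most bundles of interest on $X^{[n]}$ arise by multilinear algebra from the tautological bundles $E^{[n]}$.

The images under $\Phi$ of tautological bundles and of their tensor products were described in \cite{Sca,Kru14}, building on Haiman's vanishing theorem \cite{Hai02}. Krug \cite[Thm.\ 1.1]{Kru18} found that the answers for $\Psi$ are simpler. With $\CC(F)=\bigoplus_i\pr_i^*F$, he proved
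\begin{equation}\label{eq:Krug}
\Psi(\CC(F))\cong F^{[n]}\quad,\quad\Psi(\wedge^k\CC(L))\cong\wedge^kL^{[n]}
\end{equation}
for a coherent sheaf $F$ and a line bundle $L$. From this he computed the extension groups between the bundles $\wedge^kL^{[n]}$; see \cite[Thm.\ 1.2]{Kru18}. For $X=\mathbb A^2$, multiplication by the tautological bundle and by its Adams powers has been computed in K-theory \cite{Boi,KZ}, and the bimodules which describe tensoring by powers of the determinant are studied in \cite{BL}.

One can read \eqref{eq:Krug} in two ways. It expresses $\Psi(H)$ through the universal family for some special objects $H$, and it computes $\Psi^{-1}(\wedge^k\Psi(H))$ for $H=\CC(L)$. We do both for every $H\in\D_{\sym_n}(X^n)$, and we allow any Schur functor and any further tensor factor.

The statement needs three constructions. First, for $\sym_k$-equivariant objects $K$ on $Y\times X^k$ and $N$ on $X^k$, we write
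\[
K*N:=\pr_{Y*}^{\sym_k}(K\otimes \pr_{X^k}^*N)\,.
\]
The basic example is $K=\cI_{n,k}$, the product of the $k$ pull-backs of the universal ideal sheaf to $X^{[n]}\times X^k$.

Second, let $G$ be an equivariant vector bundle on $X^n$. A subset $I\subset[n]=\{1,\dots,n\}$ and a map $f\colon I\to[k]$ give a partial diagonal
\[
D_f=\{(x,y)\mid x_i=y_{f(i)}\text{ for all }i\in I\}\subset X^n\times X^k\,.
\]
The stabiliser $\sym_f\le\sym_I$ of $f$ fixes $D_f$ pointwise. Let $G_f$ be the direct summand of $(G\boxtimes\reg)|_{D_f}$ on which $\sym_f$ acts by the sign. We set
\begin{equation}\label{eq:J}
G_I:=\im\Bigl(G\boxtimes\reg\to\bigoplus_{f\colon I\to[k]}G_f\Bigr)\ ,\quad
\JJ_k(G):=\Bigl(G\boxtimes\reg\to\bigoplus_{|I|=1}G_I\to\dots\to G_{[n]}\Bigr)\,.
\end{equation}
This is a complex of \v Cech type, and $\JJ_k$ extends to the derived category; see Section \ref{sec:J}.

Third, let $\Gamma_k\subset X^k\times X^k$ be the reduced union of the graphs of all permutations. Its two finite projections $\gamma_1,\gamma_2$ give an adjoint pair of endofunctors of $\D_{\sym_k}(X^k)$,
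\[
\nabla_k:=\gamma_{2*}^{\sym_k}\gamma_1^*\quad,\quad\nabla_k^R:=\gamma_{1*}^{\sym_k}\gamma_2^!\,.
\]
For affine $X$, the second one is $R\Hom_{\reg(X^k)}(\reg(\Gamma_k),-)^{\sym_k}$. Let $\delta\colon X^n\to X^{2n}$ be the embedding $z\mapsto(z_1,z_1,\dots,z_n,z_n)$. It is equivariant for $\hyp_n=\sym_2^n\rtimes\sym_n\le\sym_{2n}$. Let $\blt$ be the character of $\hyp_n$ which is the sign on $\sym_n$ and on each factor $\sym_2$. For $H\in\D_{\sym_n}(X^n)$, we set
\begin{equation}\label{eq:N}
\LL(H):=\Ind_{\hyp_n}^{\sym_{2n}}\delta_*(H\otimes\blt)[n]\quad,\quad\NN(H):=\nabla^R_{2n}\LL(H)\,.
\end{equation}
The Hilbert scheme does not enter the definitions of $\JJ_k$ and $\NN$.

\begin{theorem}\label{thm:main}
For all $G,H\in\D_{\sym_n}(X^n)$ and all partitions $\lambda$ of an integer $m$, there are functorial isomorphisms
\begin{enumerate}
\item $\Psi(H)\cong\cI_{n,2n}*\NN(H)$,
\item $\Psi(G)\otimes\Psi(H)\cong\Psi\bigl(\JJ_{2n}(G)*\NN(H)\bigr)$,
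\item $\Psi(G)\otimes\IS_\lambda\Psi(H)\cong\Psi\bigl(\JJ_{2nm}(G)*\Ind_{\sym_{2n}^m\rtimes\sym_m}^{\sym_{2nm}}(\NN(H)^{\boxtimes m}\otimes V_\lambda)\bigr)$,
\item $\Psi(H)^\vee\cong\Psi\bigl(\nabla_n^R(H^\vee)\bigr)$.
\end{enumerate}
Here $V_\lambda$ is the irreducible representation of $\sym_m$ and $\IS_\lambda$ is the Schur functor attached to $\lambda$.
\end{theorem}

Since $\Psi$ is an equivalence, this describes tensor products, Schur functors and duals on all of $\D(X^{[n]})$. Part (1) fails in general if $2n$ is replaced by $2n-1$, whatever is used in place of $\NN(H)$; see Remark \ref{rem:2n}.

The main step is the following theorem. We need it for all $k$ and together with the action of $\sym_k$, even for part (2) above.

\begin{theorem}[Theorem \ref{thm:ideal}, Corollary \ref{cor:ideal}]\label{thm:introideal}
For $G\in\D_{\sym_n}(X^n)$ and $k\ge0$, there is a functorial isomorphism
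\[
\Psi(\JJ_k(G))\cong\Psi(G)\otimes\cI_{n,k}\quad\text{in }\D_{\sym_k}(X^{[n]}\times X^k)\,.
\]
\end{theorem}

We also show that $\nabla_n\cong\Phi\Psi$; see Proposition \ref{prop:nabla}. This describes for all $n$ the autoequivalence discussed in \cite[Rem.\ 3.13]{Kru18}. For $X=\mathbb A^2$, this description is due to Boixeda Alvarez and Losev \cite{BL}, whose proof uses Cherednik algebras and affine Springer fibres. Ours is independent of it.

For Schur functors of tautological objects, Theorem \ref{thm:introideal} gives a smaller complex than Theorem \ref{thm:main}(3); see Theorem \ref{thm:taut}. In Section \ref{sec:taut} we use it to spell out what \eqref{eq:Krug} and the formula for the extension groups become in arbitrary rank.

Several ideas in the proofs have earlier sources. The definition of $\JJ_k$ was suggested by the relation between Macdonald operators, Hecke correspondences and commuting varieties in \cite{SV,Gin}, although no result of these papers is used. Recovering a complex from its restriction to an open set by local cohomology is a method of \cite{Hai01}, and a simple case of the minimal extension of \cite{AB}. Lemma \ref{lem:nablaM} and the proof of Proposition \ref{prop:nabla} are modelled on the identity of Garsia, Haiman and Tesler and on Macdonald--Koornwinder duality; see \cite{GHT}.

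\section{Preliminaries}

\subsection{General conventions}
We work over $\IC$. We write $\D_{\mathfrak G}(Y)$ for the bounded derived category of $\mathfrak G$-equivariant coherent sheaves, and all functors are derived. If $X$ is not projective, push-forwards along $X^k$ are formed in the derived category of quasi-coherent sheaves. Pull-backs along projections are often omitted. The symbol $f_*^{\mathfrak G}$ means $f_*$ followed by taking invariants.

We denote the sign representation by $\alt$, and $V_{(m)}$ is the trivial representation of $\sym_m$. The Schur functors are $\IS_\lambda A=(A^{\otimes m}\otimes V_\lambda)^{\sym_m}$. For a finite set $I$, we put $\det I=\wedge^{|I|}\IC^I$. If a group permutes the summands of a direct sum, we compute the invariants by choosing one summand in each orbit and taking its invariants under the stabiliser.

\subsection{The universal family}
Let $\Xi\subset X^{[n]}\times X$ be the universal subscheme. The tautological object of $E\in\D(X)$ is $E^{[n]}=\reg_\Xi*E$. On $X^{[n]}\times X^k$, we consider the $\sym_k$-equivariant objects
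\[
\cI_{n,k}=\bigotimes_{a=1}^k(\id\times\pr_a)^*\cI_\Xi\quad,\quad\reg_{n,k}=\bigotimes_{a=1}^k(\id\times\pr_a)^*\reg_\Xi\,.
\]
As $\cI_\Xi$ and $\reg_\Xi$ are flat over $X^{[n]}$, both objects are sheaves, and $\cI_{n,k}$ is an ideal sheaf. As $\Xi$ is Cohen--Macaulay of codimension two, $\cI_{n,k}$ has a locally free resolution of length at most $k$. The K\"unneth formula gives
\begin{equation}\label{eq:Schurtaut}
\IS_\lambda E^{[n]}\cong\reg_{n,k}*(E^{\boxtimes k}\otimes V_\lambda)\quad\text{for }|\lambda|=k\,.
\end{equation}

\subsection{Derived McKay correspondence}\label{sec:McKay}
The isospectral Hilbert scheme $\cZ=\cZ_n$ is the reduced fibre product of $X^{[n]}$ and $X^n$ over $X^{(n)}$. We use the following results.
\begin{itemize}
\item The variety $\cZ$ is normal and Cohen--Macaulay. The morphism $q$ is finite and flat, and the fibres of $P:=q_*\reg_\cZ$ are regular representations. Moreover, $\cZ/\sym_{n-1}\cong\Xi$. See \cite{Hai01}, \cite[Sect.\ 1]{Sca} and \cite[Prop.\ 3.2]{Kru18}.
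\item The fibre of $X^{[n]}\to X^{(n)}$ over a cycle with $r$ distinct points has dimension $n-r$; see \cite{Bri}.
\item The functors $\Phi=\Phi_n$ and $\Psi=\Psi_n$ are equivalences; see \cite{BKR,Hai01} and \cite[Sect.\ 2]{Kru18}.
\end{itemize}
Being Fourier--Mukai equivalences, $\Phi$ and $\Psi$ remain equivalences for quasi-coherent complexes, and after taking the product with a smooth variety $T$ on which a further finite group acts. We keep the same notation for these relative versions. They commute with restriction over open subsets of $X^{(n)}\times T$. Base change and the projection formula give
\begin{equation}\label{eq:star}
\Psi(K*N)\cong\Psi(K)*N\quad\text{for }K\in\D_{\sym_n\times\sym_k}(X^n\times X^k),\ N\in\D_{\sym_k}(X^k)\,.
\end{equation}
The functor $\Psi$ takes vector bundles to vector bundles. Let $\reg(1)$ be the line bundle $\Psi(\alt\otimes\reg)$.

\begin{lemma}\label{lem:inverse}
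We have $\omega_q\cong\alt\otimes q^*\reg(-1)$ and $\Psi^{-1}(A)\cong p_*q^!A\cong\alt\otimes\Phi(A(-1))$.
\end{lemma}
\begin{proof}
The first statement is contained in \cite{Hai01}; we recall why it holds. Multiplication followed by antisymmetrisation is a pairing $P\otimes P\to\alt\otimes\reg(1)$. Outside a subset of codimension two, $q$ is \'etale locally a disjoint union of isomorphisms or of double covers $t^2=s$, and there the pairing is perfect. Its degeneracy locus is empty or a divisor, so it is perfect everywhere. This identifies the $P$-module $q_*\omega_q=P^\vee$ with $\alt\otimes P(-1)$. The inverse of $\Psi$ is its right adjoint $p_*q^!$.
\end{proof}

\subsection{Haiman's vanishing theorem}
The \emph{polygraph} in $X^n\times X^k$ is the reduced union of the subvarieties $\{y_a=x_{g(a)}\text{ for all }a\}$, where $g$ runs through all maps $[k]\to[n]$.

\begin{theorem}[{\cite[Prop.\ 5.1]{Hai02}, \cite[Sect.\ 1]{Sca}}]\label{thm:Haiman}
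For every $k\ge0$, the object $\Phi(\reg_{n,k})$ is a sheaf, and the natural map from $\reg_{X^n\times X^k}$ identifies it with the structure sheaf of the polygraph.
\end{theorem}

\section{Powers of the universal ideal under the derived McKay correspondence}

\subsection{The complexes $\JJ_k(G)$}\label{sec:J}
Let $G$ be an equivariant vector bundle on $X^n$, and let $G_I$ be the quotient of $G\boxtimes\reg$ defined in \eqref{eq:J}. In particular, $G_\emptyset=G\boxtimes\reg$. Suppose that $I\subset I'$ and that $g\colon I'\to[k]$ restricts to $f\colon I\to[k]$. Then $D_g\subset D_f$ and $\sym_f\le\sym_g$, so $G_g$ is a quotient of $G_f$. Hence $G_{I'}$ is a quotient of $G_I$.

\begin{definition}
Equip $(G\boxtimes\reg)\otimes\wedge^\bullet\IC^n$ with the differential $(e_1+\dots+e_n)\wedge-$. We define $\JJ_k(G)$ as its $\sym_n\times\sym_k$-equivariant quotient complex with terms
\[
\JJ^r_k(G)=\bigoplus_{I\subset[n],\ |I|=r}G_I\otimes\det I\quad,\quad0\le r\le n\,.
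\]
We denote by $\eps\colon\JJ_k(G)\to G\boxtimes\reg$ the projection to degree zero.
\end{definition}

The construction is additive in $G$, and it commutes with replacing $X$ by an open subset $U$. The sets $U^n\times U^k$ with $U$ affine cover $X^n\times X^k$, and a bounded acyclic complex of equivariant vector bundles is contractible on such a $U^n$. So, by passing to total complexes, we obtain a functor
\[
\JJ_k\colon\D_{\sym_n}(X^n)\to\D_{\sym_n\times\sym_k}(X^n\times X^k)\,.
\]

\begin{theorem}\label{thm:ideal}
Let $G$ be an equivariant vector bundle on $X^n$. Then $\Psi(\JJ_k(G))$ is concentrated in degree zero, and $\Psi(\eps)$ maps it isomorphically onto the subsheaf $\Psi(G)\otimes\cI_{n,k}$ of $\Psi(G)\boxtimes\reg$.
\end{theorem}

\subsection{Local cohomology along the small diagonal}
Let $n,k\ge1$, and let $\Delta\cong X$ be the small diagonal of $X^n\times X^k$. We write $\cH^i$ for cohomology sheaves and $\cH^i_\Delta$ for local cohomology sheaves.

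\begin{lemma}\label{lem:bounds}
Let $G=V\otimes\reg$ for an irreducible representation $V$ of $\sym_n$. Set $J=\JJ_k(G)$ and $K=\Psi^{-1}(\Psi(G)\otimes\cI_{n,k})$.
\begin{enumerate}
\item $\cH^i(K)=0=\cH^i(J)$ for $i\ge n$.
\item $\cH^i_\Delta(K)=0$ for $i\le n+k-2$.
\item If $k\ge2$ or $V\not\cong\alt$, then $\cH^i_\Delta(J)=0$ for $i\le n$.
\item If $k=1$, $n\ge3$ and $V\not\cong\alt$, then $\cH^{n-1}(J)$ vanishes near $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:inverse}, we have $K=p_*A$, where $A=q^!(\Psi(G)\otimes\cI_{n,k})$ is a sheaf on $\cZ\times X^k$ with a locally free resolution of length at most $k$.

(1) The fibres of $p$ have dimension at most $n-1$, and the last differential of $J$ is surjective.

(2) The set $p^{-1}(\Delta)$ has dimension $n+1$. So it has codimension $n+2k-1$ in the Cohen--Macaulay variety $\cZ\times X^k$. The local cohomology of $A$ along it therefore vanishes in degrees below $(n+2k-1)-k$. Now use $R\Gamma_\Delta\,p_*\cong p_*R\Gamma_{p^{-1}(\Delta)}$.

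(3) Let $|I|=r<n$. The sheaf $G_I$ is a pull-back along the smooth projection $X^n\times X^k\to X^I\times X^k$. The conditions $x_i=y_1$ for $i\notin I$ define a section of this projection which contains $\Delta$. Local equations of this section form a $G_I$-regular sequence of length $2(n-r)$. Hence $G_I[-r]$ has no local cohomology in degrees below $2n-r$, and $2n-r\ge n+1$.

It remains to see that $\cH^0_\Delta(G_{[n]})=0$. The sheaf $G_{[n]}$ embeds into a sum of vector bundles on subvarieties $D_f\cong X^k$. For $k\ge2$, these subvarieties strictly contain $\Delta$. For $k=1$ and $V\not\cong\alt$, we have $G_{[n]}=0$.

(4) Here $J^n=0$. By Nakayama's lemma, it suffices to show that $J^{n-2}\to J^{n-1}$ is surjective on the fibres at points of $\Delta$. Put $V'=V^\vee\otimes\alt$. The dual of the fibre of $G_I$ is $V'^{\,\sym_I}$. With a suitable choice of signs, the dual of the differential is
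\[
\bigoplus_iV'^{\,\sym_{[n]\setminus\{i\}}}\to\bigoplus_{i<j}V'^{\,\sym_{[n]\setminus\{i,j\}}}\quad,\quad(v_i)_i\mapsto(v_i-v_j)_{i<j}\,.
\]
An element of the kernel is a single vector fixed by all the groups $\sym_{[n]\setminus\{i\}}$. These generate $\sym_n$ because $n\ge3$. As $V'$ is irreducible and non-trivial, the kernel is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ideal}}
The assertion is local, so we may assume that $X$ is affine. Then $G$ is a direct summand of some $V\otimes\reg$, so we may assume that $G=V\otimes\reg$ with $V$ irreducible. The assertion is trivial if $n=0$ or $k=0$. We let $n,k\ge1$ and use induction on $n+k$.

\medskip\noindent
\emph{Step 1: the case where $k=1$ and $\dim V=1$.} These are the theorems of Krug and Scala. Write $D_i=\{x_i=y\}$ and $D=\bigcup_iD_i$.

If $V$ is trivial, then $\JJ_1(G)=(\reg\to\bigoplus_i\reg_{D_i})$. Both terms are flat over $X^n$. Since $\cZ/\sym_{n-1}\cong\Xi$, the functor $\Psi$ turns this complex into the restriction map $\reg\to\reg_\Xi$, as required.

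If $V=\alt$, then $\alt\otimes\JJ_1(G)$ is the tensor product of the complexes $\reg\to\reg_{D_i}$. The $D_i$ meet transversally, so this is a resolution of $\cI_D$. By Theorem \ref{thm:Haiman}, the functor $\Phi$ takes $\cI_\Xi\hookrightarrow\reg$ to $\cI_D\hookrightarrow\reg$. By Lemma \ref{lem:inverse}, the morphism $\Psi(\eps)$ is therefore isomorphic to $\cI_\Xi(1)\hookrightarrow\reg(1)$.

From now on, we can assume that $k\ge2$ or $\dim V\ge2$. In the second case, $n\ge3$.

\medskip\noindent
\emph{Step 2: away from the small diagonal.} Let $(\xi,y)\in X^{[n]}\times X^k$ be a point such that $\operatorname{supp}\xi\cup\{y_1,\dots,y_k\}$ has at least two elements. Divide this set into two non-empty parts. After renumbering the $y_a$, this gives decompositions $n=n'+n''$ and $k=k'+k''$ such that $n'+k'$ and $n''+k''$ are both smaller than $n+k$. Let
\[
U\subset(X^{n'}\times X^{k'})\times(X^{n''}\times X^{k''})\quad,\quad\widetilde U\subset(X^{[n']}\times X^{k'})\times(X^{[n'']}\times X^{k''})
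\]
be the open sets where the two factors have no point of $X$ in common. The union map $u\colon\widetilde U\to X^{[n]}\times X^k$ is \'etale, and its image contains $(\xi,y)$.

The base change of $\cZ_n\times X^k$ along $u$ is reduced. It is a disjoint union of copies of the part of $\cZ_{n'}\times\cZ_{n''}\times X^k$ over $\widetilde U$, indexed by $\sym_n/(\sym_{n'}\times\sym_{n''})$. Hence
\[
u^*\Psi_n(F)\cong(\Psi_{n'}\boxtimes\Psi_{n''})(F|_U)
\]
functorially in $F$. Moreover, $u^*\cI_{n,k}=(\cI_{n',k'}\boxtimes\cI_{n'',k''})|_{\widetilde U}$.

A subvariety $D_f$ meets $U$ only if $f$ respects the decompositions of $[n]$ and $[k]$. In that case, $D_f$ and $\sym_f$ are products. Write $V=\bigoplus_tV'_t\otimes V''_t$ as a representation of $\sym_{n'}\times\sym_{n''}$. Images commute with external products, so
\[
\JJ_k(G)|_U\cong\bigoplus_t\bigl(\JJ_{k'}(V'_t\otimes\reg)\boxtimes\JJ_{k''}(V''_t\otimes\reg)\bigr)|_U\,,
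\]
compatibly with $\eps$. By induction, the assertion holds near $(\xi,y)$.

\medskip\noindent
\emph{Step 3: extension over the small diagonal.} Let $j$ be the inclusion of the complement of $\Delta$, and let $J$ and $K$ be as in Lemma \ref{lem:bounds}. Step 2 gives an isomorphism $j^*K\cong j^*J$ of $\sym_n$-equivariant complexes which is compatible with the maps to $G\boxtimes\reg$. By parts (1) and (3) of the lemma, $J\cong\tau_{\le n-1}j_*j^*J$. So the isomorphism extends to a morphism
\[
\varphi\colon K\cong\tau_{\le n-1}K\to\tau_{\le n-1}j_*j^*K\cong\tau_{\le n-1}j_*j^*J\cong J\,.
\]
Its cone $C$ is supported on $\Delta$. By part (1), we have $\cH^i(C)=0$ for $i\ge n$, and $\cH^{n-1}(C)$ is a quotient of $\cH^{n-1}(J)$. For $i\le n-1$, there is an exact sequence
\[
0=\cH^i_\Delta(J)\to\cH^i(C)\to\cH^{i+1}_\Delta(K)\,.
\]
By part (2), the last term vanishes for $i\le n+k-3$. If $k\ge2$, this shows $C=0$. If $k=1$, only $\cH^{n-1}(C)$ is left, and it vanishes by part (4).

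Thus $\Psi(\varphi)\colon\Psi(G)\otimes\cI_{n,k}\to\Psi(J)$ is an isomorphism. The composition $\Psi(\eps)\Psi(\varphi)$ has a locally free target and agrees with the inclusion on a dense open set. Hence it is the inclusion.\qed

\begin{cor}\label{cor:ideal}
For $G\in\D_{\sym_n}(X^n)$, there is a functorial $\sym_k$-equivariant isomorphism $\Psi(\JJ_k(G))\cong\Psi(G)\otimes\cI_{n,k}$. For $N\in\D_{\sym_k}(X^k)$, we have
\[
\Psi(G)\otimes(\cI_{n,k}*N)\cong\Psi(\JJ_k(G)*N)\,.
\]
\end{cor}
\begin{proof}
Fix a bounded equivariant locally free resolution of $\reg_\cZ$ on $X^{[n]}\times X^n$ and a finite invariant affine cover of $X^n$. The associated \v Cech complexes compute $\Psi$ by an additive functor on the level of complexes. So $G\mapsto B(G):=\Psi(\JJ_k(G))$ is an additive functor from vector bundles to $\sym_k$-equivariant complexes. By Theorem \ref{thm:ideal}, the natural maps
\[
B(G)\leftarrow\tau_{\le0}B(G)\to\cH^0B(G)\xrightarrow{\ \eps\ }\Psi(G)\otimes\cI_{n,k}
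\]
are quasi-isomorphisms, and they are equivariant because $\eps$ is. Apply them termwise to a bounded complex of vector bundles and take total complexes. The second statement follows by \eqref{eq:star} and the projection formula.
\end{proof}

\section{Tensor products of arbitrary objects}

By Corollary \ref{cor:ideal}, we can tensor with every object of the form $\cI_{n,k}*N$. We now show that, for $k=2n$, every object has this form.

\subsection{The complex of matchings}
A \emph{matching} between $[n]$ and $[k]$ is a subset of $[n]\times[k]$ on which both projections are injective. Equivalently, it is the graph of an injection $f\colon I\to[k]$ with $I\subset[n]$. We define an equivariant complex $\MM_{n,k}$ on $X^n\times X^k$ by
\[
\MM_{n,k}^r=\bigoplus_{|I|=r}\ \bigoplus_{f\colon I\hookrightarrow[k]}\reg_{D_f}\otimes\det I\,.
\]
If $g\colon I\cup\{i\}\to[k]$ extends $f$, the corresponding component of the differential is restriction tensored with $e_i\wedge-$. All other components are zero. Identifying $I$ with the graph of $f$, we see that the definition is symmetric in the two factors $X^n$ and $X^k$. The terms are flat over each of these factors. For $k=1$, this is the kernel of the truncated universal ideal functor of \cite{KS}.

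\begin{lemma}\label{lem:section}
For $H\in\D_{\sym_n}(X^n)$, there is a functorial isomorphism $\MM_{n,2n}*\LL(H)\cong H$.
\end{lemma}
\begin{proof}
By \eqref{eq:N} and the projection formula, $\MM_{n,2n}*\LL(H)\cong A*H$, where
\[
A=\bigl((\id\times\delta)^*\MM_{n,2n}\otimes\blt\bigr)^{\sym_2^n}[n]\in\D_{\sym_n\times\sym_n}(X^n\times X^n)\,.
\]
By flatness, the pull-back is computed termwise. It takes $\reg_{D_f}$ to $\reg_{D_{\bar f}}$, where $\bar f(i)=\lceil f(i)/2\rceil$.

Suppose that $b\in[n]$ is not in the image of $\bar f$. Then the $b$-th factor $\sym_2$ fixes $f$ and acts trivially on $\reg_{D_{\bar f}}\otimes\det I$. It acts by $-1$ on $\blt$, so the orbit of $f$ contributes nothing to $A$.

The remaining $f$ are those with $I=[n]$ and $\bar f\in\sym_n$. For a given $\bar f$, they form one free $\sym_2^n$-orbit. So $A$ is the sheaf $\bigoplus_{\sigma\in\sym_n}\reg_{D_\sigma}$ in degree zero. The diagonal subgroup $\sym_n$ fixes the injection $i\mapsto2i$, and it acts trivially on $\det[n]\otimes\blt$. Hence $A$ is induced from the structure sheaf of the diagonal with its natural linearisation. This is the kernel of the identity functor.
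\end{proof}

In the next lemma, $\nabla_k$ acts on the factor $X^k$.

\begin{lemma}\label{lem:nablaM}
There is an equivariant isomorphism $\nabla_k(\MM_{n,k})\cong\JJ_k(\reg_{X^n})$.
\end{lemma}
\begin{proof}
For $G=\reg$, we have $G_f=0$ unless $f$ is injective. So $G_I$ is the structure sheaf of the reduced union $U_I$ of the $D_f$ with $f\colon I\to[k]$ injective.

The terms of $\MM_{n,k}$ are flat over $X^k$ and $\gamma_2$ is finite, so $\nabla_k$ is computed termwise. Fix $I$ with $|I|=r\le k$. The group $\sym_k$ is transitive on the injections $f\colon I\to[k]$, with stabiliser $\sym_{k-r}$. Hence $\nabla_k(\bigoplus_f\reg_{D_f})$ is the $\sym_{k-r}$-invariant direct image of $\reg_Y$ under $(x,y',y)\mapsto(x,y)$, where, for one fixed $f$,
\[
Y=\{(x,y',y)\mid(x,y')\in D_f,\ (y',y)\in\Gamma_k\}\cong X^{n-r}\times\Gamma_k\,.
\]
We argue as in \cite[Lem.\ 3.3]{Kru18}, assuming that $X$ is affine. By Weyl's theorem, $\reg(Y)^{\sym_{k-r}}$ is generated by the functions of $(x,y)$ and the sums $\sum_{a\notin f(I)}h(y'_a)$ with $h\in\reg(X)$. On $Y$, such a sum equals
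\[
\sum_{a\in[k]}h(y_a)-\sum_{i\in I}h(x_i)\,.
\]
So $\reg(X^n\times X^k)\to\reg(Y)^{\sym_{k-r}}$ is surjective. Since $Y$ is reduced with image $U_I$, we obtain $\nabla_k(\bigoplus_f\reg_{D_f})=\reg_{U_I}$ as quotients of $\reg_{X^n\times X^k}$. Up to the signs from $\det I$, the differentials and the linearisations on both sides preserve the unit sections. Hence they agree.
\end{proof}

\subsection{The composition of the two McKay equivalences}
By flat base change, $\Phi_k\Psi_k$ is the equivariant Fourier--Mukai transform with kernel
\[
\mathcal K_k=(p\times p)_*\reg_{\cZ\times_{X^{[k]}}\cZ}\,.
\]
The fibre product is finite, flat and generically \'etale over $X^{[k]}$, hence reduced. So it maps to $\Gamma_k$, and we get an equivariant morphism $\alpha\colon\reg_{\Gamma_k}\to\mathcal K_k$. We write $\alpha_F\colon\nabla_k(F)\to\Phi_k\Psi_k(F)$ for the induced natural transformation.

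\begin{prop}\label{prop:nabla}
The morphism $\alpha$ is an isomorphism. In particular, $\nabla_k\cong\Phi_k\Psi_k$ is an equivalence with inverse $\nabla_k^R$.
\end{prop}
\begin{proof}
We use induction on $k$, the case $k\le1$ being trivial. Let $n<k$ and $\MM=\MM_{n,k}$. A functor with index $n$ acts on the first factor of $X^n\times X^k$, and one with index $k$ acts on the second. Functors acting on different factors commute.

We first show that $\alpha_\MM$ is an isomorphism. Apply the induction hypothesis, and then Lemma \ref{lem:nablaM} and Corollary \ref{cor:ideal} with the two factors exchanged. This gives
\begin{equation}\label{eq:swap}
\Phi_n\Psi_n\Phi_k\Psi_k(\MM)\cong\Phi_k\Psi_k\nabla_n(\MM)\cong\Phi_k\Psi_k(\JJ_n(\reg_{X^k}))\cong\Phi_k(\cI_{k,n})\,.
\end{equation}
The sheaf $\cI_{k,n}$ on $X^n\times X^{[k]}$ is resolved by the tensor product of $n$ copies of $\reg\to\reg_\Xi$. By Theorem \ref{thm:Haiman}, the functor $\Phi_k$ takes the term indexed by $I\subset[n]$ to the structure sheaf of $\bigcup_{f\colon I\to[k]}D_f$, tensored with $\det I$. The resulting complex is $\alt\otimes\JJ_k(\alt\otimes\reg_{X^n})$. By Corollary \ref{cor:ideal} and Lemma \ref{lem:inverse},
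\[
\Phi_k(\cI_{k,n})\cong\alt\otimes\JJ_k(\alt\otimes\reg_{X^n})\cong\alt\otimes\Psi_n^{-1}(\cI_{n,k}(1))\cong\Phi_n(\cI_{n,k})\,.
\]
Comparing with \eqref{eq:swap}, we find $\Psi_n\Phi_k\Psi_k(\MM)\cong\cI_{n,k}$. We also have $\Psi_n\nabla_k(\MM)\cong\cI_{n,k}$, by Lemma \ref{lem:nablaM} and Corollary \ref{cor:ideal}.

So $\Psi_n(\alpha_\MM)$ is identified with an endomorphism of a non-zero ideal sheaf on a smooth variety. It is therefore multiplication by a regular function. On the open set where $x_i\ne y_a$ for all $i$ and $a$, we have $\MM=\reg$, and $\alpha_\MM$ is the isomorphism $\reg\to p_*\reg_\cZ$. The complement of the corresponding open subset of $X^{[n]}\times X^k$ has codimension at least two. Hence the function is a unit, and $\alpha_\MM$ is an isomorphism.

As an $\sym_k$-equivariant sheaf, $\MM^r_{n,k}$ is a direct sum of pull-backs of $\MM^r_{r,k}$. By induction on $n$, it follows that $\alpha_F$ is an isomorphism for the top term $F=\MM^n_{n,k}$, for all $n<k$. Take $n=k-1$. Then $F$ is induced, from the trivial subgroup of $\sym_k$, from the structure sheaf of the graph of a projection $X^k\to X^{k-1}$. So $\alpha_F$ is the direct image of $\alpha$ under $X^k\times X^k\to X^{k-1}\times X^k$. This map is finite on $\Gamma_k$, which supports the cone of $\alpha$. Hence the cone is zero.
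\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $N\in\D_{\sym_k}(X^k)$. The variety $\Gamma_k$ is symmetric in its two factors. By the projection formula, both $\nabla_k(\MM_{n,k})*N$ and $\MM_{n,k}*\nabla_k(N)$ are therefore the $\sym_k\times\sym_k$-invariant direct image of $\gamma_1^*\MM_{n,k}\otimes\gamma_2^*N$ under $X^n\times\Gamma_k\to X^n$. Together with Corollary \ref{cor:ideal} for $G=\reg$ and Lemma \ref{lem:nablaM}, this gives
\begin{equation}\label{eq:transform}
\cI_{n,k}*N\cong\Psi\bigl(\MM_{n,k}*\nabla_k(N)\bigr)\,.
\end{equation}
Take $k=2n$ and $N=\NN(H)$. By Proposition \ref{prop:nabla}, we have $\nabla_{2n}\NN(H)\cong\LL(H)$. So part (1) follows from Lemma \ref{lem:section}.

Part (2) follows from part (1) and Corollary \ref{cor:ideal}.

By part (1) and the K\"unneth formula, there is an $\sym_m$-equivariant isomorphism
\[
\Psi(H)^{\otimes m}\cong\pr_{X^{[n]}*}^{\sym_{2n}^m}\bigl(\cI_{n,2nm}\otimes\NN(H)^{\boxtimes m}\bigr)\,.
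\]
Tensoring with $V_\lambda$ and taking invariants, we get
\[
\IS_\lambda\Psi(H)\cong\cI_{n,2nm}*\Ind_{\sym_{2n}^m\rtimes\sym_m}^{\sym_{2nm}}\bigl(\NN(H)^{\boxtimes m}\otimes V_\lambda\bigr)\,.
\]
Now part (3) follows from Corollary \ref{cor:ideal}.

Finally, duality for $q$ and Lemma \ref{lem:inverse} give
\[
\Psi(H)^\vee\cong q_*^{\sym_n}(p^*H^\vee\otimes\omega_q)\cong\Psi(\alt\otimes H^\vee)(-1)\cong\Phi^{-1}(H^\vee)\,.
\]
By Proposition \ref{prop:nabla}, we have $\Phi^{-1}\cong\Psi\nabla_n^R$. This proves part (4).\qed

\section{Tautological bundles of higher rank and extension groups}\label{sec:taut}

\subsection{Schur functors of tautological objects}
For $S\subset[k]$, let $\JJ_S(G)$ be the complex on $X^n\times X^k$ defined like $\JJ_k(G)$, but using only the maps $f\colon I\to S$. We denote its summands by $G_{I,S}\otimes\det I$. It is the pull-back of $\JJ_{|S|}(G)$ along $X^k\to X^S$. For $a\in S$, there is a natural surjection $\JJ_S(G)\to\JJ_{S\setminus\{a\}}(G)$. With the usual signs, these surjections form a double complex. Let $\TT_k(G)$ be its total complex:
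\[
\TT_k^r(G)=\bigoplus_{\substack{I\subset[n],\ S\subset[k]\\|I|-|S|=r}}G_{I,S}\otimes\det I\otimes\det S\,.
\]
Like $\JJ_k$, this construction extends to the derived category.

\begin{theorem}\label{thm:taut}
Let $G\in\D_{\sym_n}(X^n)$ and $E\in\D(X)$, and let $\lambda$ be a partition of $k$. Then
\[
\Psi^{-1}\bigl(\Psi(G)\otimes\IS_\lambda E^{[n]}\bigr)\cong\TT_k(G)*(E^{\boxtimes k}\otimes V_\lambda)\,.
\]
If $E$ is a vector bundle and $G=V_\mu\otimes\reg$ for a partition $\mu$ with at most $\ell$ rows, this object is concentrated in degrees $0,\dots,k(\ell-1)$.
\end{theorem}
\begin{proof}
The surjections between the $\JJ_S(G)$ commute with $\eps$. By Theorem \ref{thm:ideal} and the argument for Corollary \ref{cor:ideal}, the object $\Psi(\TT_k(G))$ is the tensor product of $\Psi(G)$ with $k$ copies of the complex $\cI_\Xi\to\reg$, placed in degrees $-1$ and $0$. Thus $\Psi(\TT_k(G))\cong\Psi(G)\otimes\reg_{n,k}$. The first assertion follows from \eqref{eq:Schurtaut} and \eqref{eq:star}.

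Now let $G=V_\mu\otimes\reg$. If $|I|>\ell|S|$, every $f\colon I\to S$ has a fibre with more than $\ell$ elements. As $V_\mu$ does not contain the sign representation of $\sym_{\ell+1}$, we get $G_{I,S}=0$. So $\TT_k(G)$ has no terms in degrees above $k(\ell-1)$. Since $\TT_k(G)\cong p_*q^!(\Psi(G)\otimes\reg_{n,k})$, its cohomology lies in non-negative degrees and is supported on the polygraph. The polygraph is finite over $X^n$, which gives the second assertion.
\end{proof}

For $G=\reg$ we get a sheaf, and we can describe it in the manner of \cite{Kru14}. Let $E$ be a vector bundle, trivialised over an open set $U\subset X$. For $i<j$, exchanging the $i$-th and the $j$-th summand is an $\reg$-linear involution of $\CC(E)|_{U^n}$. Call its eigenspaces $C^\pm_{ij}$, and grade $\IS_\lambda\CC(E)|_{U^n}$ by the degree in $C_{ij}^-$. Let
\[
\WW^\lambda(E)\subset\IS_\lambda\CC(E)
\]
consist of the sections such that, for all $i<j$ and all $d$, the component of degree $d$ vanishes to order at least $d-1$ along $\Delta_{ij}=\{x_i=x_j\}$. The following proof shows that this does not depend on the trivialisation.

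\begin{cor}\label{cor:W}
For every vector bundle $E$ and every partition $\lambda$, we have $\Psi(\WW^\lambda(E))\cong\IS_\lambda E^{[n]}$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:taut} with $\ell=1$, the object $\Psi^{-1}(\IS_\lambda E^{[n]})$ is the underived direct image under $p$ of the vector bundle $\IS_\lambda(q^*E^{[n]})\otimes\omega_q$. Let $X^n_*\subset X^n$ be the set of points which lie on at most one $\Delta_{ij}$. The complement of $p^{-1}(X^n_*)$ has codimension at least two in the normal variety $\cZ$. So we can compute sections over $X^n_*$.

There, $p$ is the blow-up of the $\Delta_{ij}$. The map $q$ is simply ramified along the exceptional divisors $R_{ij}$, so $\omega_q=\reg(\sum R_{ij})$. The bundle $q^*E^{[n]}$ consists of the sections $(s_1,\dots,s_n)$ of $p^*\CC(E)$ with $s_i=s_j$ along $R_{ij}$; see \cite{Dan,Sca}. Near $R_{ij}$, it therefore equals $p^*C^+_{ij}\oplus p^*C^-_{ij}(-R_{ij})$. So the component of degree $d$ is twisted by $\reg((1-d)R_{ij})$. The direct image of this line bundle is $\cI_{\Delta_{ij}}^{d-1}$ for $d\ge1$, and it is $\reg$ for $d=0$. Finally, sections of $\IS_\lambda\CC(E)$ extend from $X^n_*$ to $X^n$, and the order of vanishing along $\Delta_{ij}$ can be tested at its generic point.
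\end{proof}

If $E=L$ is a line bundle and $\IS_\lambda=\wedge^k$, only the degrees $d\le1$ occur. Then there is no condition, and we recover the second isomorphism of \eqref{eq:Krug}.

\subsection{Extension groups}
By Corollary \ref{cor:W}, for vector bundles $E$ and $F$ of any rank,
\[
\Ext^*(\IS_\lambda E^{[n]},\IS_\mu F^{[n]})\cong\Ext^*_{\sym_n}(\WW^\lambda(E),\WW^\mu(F))\,.
\]
The dependence on $n$ can be separated as in \cite[Thm.\ 1.2]{Kru18}. Let $X$ be projective and $k=|\lambda|$. Let $\TT_{k,a}$ be the subcomplex of $\TT_k(\reg_{X^a})$ formed by the summands with $I=[a]$, and put
\[
\UU_a^\lambda(E)=\TT_{k,a}*(E^{\boxtimes k}\otimes V_\lambda)\in\D_{\sym_a}(X^a)\,.
\]
This object is zero for $a>k$. For $0\le i\le\min\{a,b\}$, we form on $X^{a-i}\times X^i\times X^{b-i}$ the graded vector space
\[
A_{a,b,i}=\Hom^*_{\sym_{a-i}\times\sym_i\times\sym_{b-i}}\bigl(\UU_a^\lambda(E)\boxtimes\reg_{X^{b-i}},\ \reg_{X^{a-i}}\boxtimes\UU_b^\mu(F)\bigr)\,.
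\]
It does not depend on $n$.

\begin{cor}\label{cor:Ext}
Let $X$ be projective and $E,F\in\D(X)$. There is a spectral sequence converging to $\Hom^*(\IS_\lambda E^{[n]},\IS_\mu F^{[n]})$ whose first page, graded by total degree, is
\[
\bigoplus_{a\le|\lambda|,\ b\le|\mu|}\ \ \bigoplus_{i=\max\{0,a+b-n\}}^{\min\{a,b\}}A_{a,b,i}\otimes S^{n+i-a-b}\mathrm H^*(\reg_X)\,,
\]
with the summand $(a,b)$ in column $b-a$. In particular,
\[
\sum_{n\ge0}\chi(\IS_\lambda E^{[n]},\IS_\mu F^{[n]})\,Q^n=(1-Q)^{-\chi(\reg_X)}\sum_{a,b,i}\chi(A_{a,b,i})\,Q^{a+b-i}\,.
\]
\end{cor}
\begin{proof}
Filter $\TT_k(\reg_{X^n})$ by the cardinality of $I$. By Theorem \ref{thm:taut}, this filters $\Psi^{-1}(\IS_\lambda E^{[n]})$ with graded pieces $\Ind_{\sym_a\times\sym_{n-a}}^{\sym_n}(\UU_a^\lambda(E)\boxtimes\reg)$. Do the same for $F$, and take the spectral sequence of the filtered Hom complex. The $\sym_n$-orbits of pairs of subsets of $[n]$ of cardinalities $a$ and $b$ are classified by the cardinality $i$ of the intersection. The stabiliser is $\sym_{a-i}\times\sym_i\times\sym_{b-i}\times\sym_{n+i-a-b}$. The K\"unneth formula now gives the first page.
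\end{proof}

For a line bundle $L$, we have $\wedge^kL^{[a]}=0$ if $a<k$. By induction on $a$, the filtration in the proof shows that $\UU_a^{(1^k)}(L)=0$ for $a<k$. Then \eqref{eq:Krug} gives $\UU_k^{(1^k)}(L)\cong L^{\boxtimes k}\otimes\alt$. So, for two such wedge powers, only one pair $(a,b)$ contributes, and Corollary \ref{cor:Ext} becomes \cite[Thm.\ 1.2]{Kru18}.

\section{Further remarks}

\begin{remark}\label{rem:2n}
Let $X$ be projective with $\mathrm H^*(\reg_X)=\IC$, and let $k=2n-1$. We claim that $\Hom^*(\reg(1),\cI_{n,k}*N)=0$ for all $N$. In particular, $\reg(1)$ is not of the form $\cI_{n,2n-1}*N$.

By \eqref{eq:transform}, it suffices to show that $\pr_{X^k*}^{\sym_n}(\alt\otimes\MM_{n,k})=0$. Every $\reg_{D_f}$ has direct image $\reg_{X^k}$. The stabiliser in $\sym_n$ of a matching with domain $I$ is $\sym_{[n]\setminus I}$, so only $|I|\ge n-1$ contributes. The orbits are classified by $f(I)$. Hence the direct image is a two-term complex of trivial bundles. Its differential is the inclusion matrix between the subsets of $[2n-1]$ of cardinalities $n-1$ and $n$. This matrix is invertible, as it is the raising operator between the weights $-1$ and $1$ of the $\mathfrak{sl}_2$-module $(\IC^2)^{\otimes(2n-1)}$.
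\end{remark}

\begin{remark}
The bound $k(\ell-1)$ in Theorem \ref{thm:taut} is attained for all $k\ge1$ and $\ell\ge2$. So complexes cannot be avoided in Theorem \ref{thm:main}, even when $G$ and $H$ are vector bundles.

Take $X=\mathbb A^2$ and $\mu=((k+\ell)^\ell)$. The top cohomology sheaf of $\TT_k(G)$ is the cokernel of $\JJ_k^{k\ell-1}(G)\to\JJ_k^{k\ell}(G)$. Each $G_I$ is a graded module generated in degree zero. Its fibre at the origin is thus its part of degree zero. This is the sum of the $\sym_I$-isotypic components of $V_\mu$ of the types $\nu$ with $\nu_1\le k$.

For $|I|=k\ell$, only $\nu=(k^\ell)$ occurs. So the fibre of $\JJ_k^{k\ell}(G)$ is induced from $V_{(\ell^k)}\otimes V_{(\ell^\ell)}$, and it contains $V_{(\ell^{k+\ell})}$. For $|I|=k\ell-1$, only $\nu=(k^{\ell-1},k-1)$ occurs. So the fibre of $\JJ_k^{k\ell-1}(G)$ is induced from $(\alt\otimes V_\nu)\otimes V_{(\ell+1,\ell^{\ell-1})}$. By the Littlewood--Richardson rule, each of its constituents has a first row longer than $\ell$. Hence the cokernel is non-zero. For $E=\reg_X$, the bound is therefore attained by some partition $\lambda$ of $k$.
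\end{remark}

\begin{remark}
Theorem \ref{thm:main}(2) identifies the tensor product as a bifunctor. The formula is not visibly symmetric in $G$ and $H$, and we do not describe the commutativity and associativity constraints in these terms. Also, Lemma \ref{lem:bounds} depends on the geometry of Hilbert schemes of surfaces. Our results do not decide the conjecture of Wang and Zhou \cite{WZ} for varieties of dimension greater than two, which is discussed in \cite[Sect.\ 6]{Kru18}.
\end{remark}

\end{document}
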